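\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Reachability in Dynamical Systems with Rounding\\ Is Undecidable in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear dynamical system with rounding repeatedly multiplies a vector by a matrix $M$ and rounds the result to a fixed grid. Baier et al.\ proved that point-to-point reachability in such systems is $\PSPACE$-complete when $M$ is hyperbolic. They left the general case open and singled out rotations of the plane as the first obstacle. We show that reachability is undecidable in dimension two, for a fixed matrix that is similar to a rotation of finite order. For rounding to nearest with ties away from zero, the matrix is rational and satisfies $M^2=-I$. For ties to even, ties upwards, floor and ceiling, the angle can be any $\theta=k\pi/p$ with $k$ odd and $\cos\theta$ irrational, and the entries lie in $\Q(\cos\theta)$. In each case it is also undecidable whether an orbit is eventually periodic. The same construction shows that the hyperbolic case is $\PSPACE$-complete already in dimension two.
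\end{abstract}

\section{Introduction}

Iterating a linear map is one of the few kinds of computation whose outcome can be predicted: Kannan and Lipton~\cite{KL} decide in polynomial time whether a sequence $x,Mx,M^2x,\dots$ of rational vectors contains a given point. A fixed-point implementation of the same loop rounds after every multiplication, and so follows a different trajectory. Baier et al.~\cite{Baier} asked whether that trajectory can be predicted too. We take the grid to be $\Z^d$ and write $[\cdot]$ for a fixed rounding function, applied to each coordinate.

\begin{problem}[Rounded Point-to-Point Reachability (Rounded P2P)]
The \emph{orbit} of $x\in\Z^d$ under a $d\times d$ matrix $M$ is the sequence $x,[Mx],[M[Mx]],\dots$. Given $M$, $x$ and a target $y\in\Z^d$, decide whether $y$ occurs in the orbit of $x$.
\end{problem}

The problem is posed in~\cite{Baier} for rational matrices, and is also studied there for algebraic ones. It is shown to be $\PSPACE$-complete when $M$ is \emph{hyperbolic}, that is, has no eigenvalue of modulus one. Some further cases are solved for matrices in Jordan normal form. General decidability was left open, and the simplest unsolved instance was a rotation of the plane followed by rounding to the nearest integers. For that instance the authors conjectured that every orbit is eventually periodic.

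\paragraph{Main contributions.}
Figure~\ref{fig:results} gives an overview.

\begin{enumerate}
\item \emph{Rounded P2P is undecidable in dimension two} (Theorem~\ref{thm:rational}). This holds for rounding to nearest with ties away from zero, or towards zero, and for one fixed rational matrix with $M^2=-I$. Without rounding, every orbit of this matrix would repeat after four steps. The dimension is optimal, since a $1\times1$ matrix is either hyperbolic or $\pm1$.

\item \emph{The other usual tie rules, floor and ceiling also give undecidability in dimension two} (Theorem~\ref{thm:algebraic}). The matrix is similar to the rotation by any prescribed angle $\theta=k\pi/p$ with $k$ odd and $\cos\theta$ irrational, and has entries in $\Q(\cos\theta)$. For instance, $\theta=\pi/4$ gives a matrix of order eight over $\Q(\sqrt2)$. The two theorems together cover four of the five rounding directions of IEEE~754, applied to a fixed grid.

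\item \emph{Eventual periodicity of an orbit is undecidable} for the same matrices. So the periodicity conjecture does not survive a change of basis, and there is no effective description of the orbits that violate it.

\item \emph{The hyperbolic case is $\PSPACE$-complete in dimension two}, for rounding to nearest with any tie rule (Theorem~\ref{thm:pspace}). The lower bound of~\cite{Baier} uses unbounded dimension.
\end{enumerate}

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Rounding & Hyperbolic, rational & Finite order, rational & Finite order, algebraic\\\hline
Nearest, signed ties & $\PSPACE$-complete & undecidable & undecidable\\
 & Theorem~\ref{thm:pspace} & Theorem~\ref{thm:rational} & Theorem~\ref{thm:rational}\\\hline
Nearest, periodic ties & $\PSPACE$-complete & decidable & undecidable\\
 & Theorem~\ref{thm:pspace} & Remark~\ref{rem:irrational} & Theorem~\ref{thm:algebraic}\\\hline
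Floor, ceiling & in $\PSPACE$ & decidable & undecidable\\
 & \cite{Baier} & Remark~\ref{rem:irrational} & Theorem~\ref{thm:algebraic}\\\hline
\end{tabular}
\caption{Rounded P2P for $2\times2$ matrices.}
\label{fig:results}
\end{figure}

Our matrices are rotations written in a very oblique basis. We do not settle the case of a rotation written in the standard basis; see Section~\ref{sec:open}.

The difficulty in dimension two is that there is no room for a control state. Two counters already use up both coordinates, and the program has to be stored in the two parameters that remain once trace and determinant are fixed. We use a scalar threshold recurrence with a long memory as the control, and show that such a recurrence can be realised by a $2\times 2$ matrix. The top left entry $a$ is obtained by Hensel lifting. It makes the first coordinate behave like a shift register in the non-integer base $a$, with the fractional part supplying the input of the threshold. A signal that reaches the end of the register turns into an almost exact periodic orbit of $M$, and the sum of these remnants holds the counters.

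\subsection*{Related work}

The closest published result that we know is due to Lefaucheux, Ouaknine, Purser and Sharifi~\cite{LOPS}, who prove undecidability under \emph{floating-point} rounding. Their reduction keeps the counters in the exponents and uses separate coordinates for every control state. Undecidability in low dimension is known for piecewise affine maps~\cite{KCG,BenAmram} and for generalised Collatz maps~\cite{Conway}. There, the pieces and the map on each piece are chosen to suit the machine. Here there is a single linear map, and the rounding function dictates the pieces.

Rounded rotations have a literature of their own. For $-2<t<2$, all orbits of $(x_1,x_2)\mapsto(x_2,-\lfloor x_1+tx_2\rfloor)$ are conjectured to be periodic~\cite{Vivaldi,AP}. This has been proved for eleven values of $t$ (see~\cite{KLV,ABPS}), and there are always infinitely many periodic orbits~\cite{AP}. Hannusch and Peth\H{o}~\cite{HP} make a similar conjecture for the standard rotation matrix followed by floor. Bosio and Vivaldi~\cite{BV} relate round-off errors to $p$-adic expansions.

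Several of our ingredients come from elsewhere. Scalar threshold recurrences are the neurons with memory of Caianiello and De~Luca~\cite{CD,CTT}. Treating a shift register as one integer and analysing it $p$-adically is familiar from feedback-with-carry registers~\cite{KG}. Our delays form a Sidon set, built with squares as in~\cite{ET}. Scaling a matrix to make a hard instance hyperbolic is an idea from~\cite{Baier}.

\section{Rounding functions}

\emph{Minimal error rounding} sends a real number to a nearest integer. It is specified by a \emph{tie rule} $\sigma\colon\Z\to\{0,1\}$, through $[k+\frac12]=k+\sigma(k)$. We distinguish two kinds of rule.
\begin{itemize}
\item The \emph{signed} rules are ties away from zero ($\sigma(k)=1$ iff $k\ge0$) and ties towards zero ($\sigma(k)=1$ iff $k<0$).
\item A rule is \emph{periodic} if $\sigma(k+\Pi)=\sigma(k)$ for some $\Pi\ge1$ and all $k$. Ties upwards, downwards, to even and to odd are periodic.
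\end{itemize}
We also consider floor and ceiling. Negating all vectors exchanges these two, so only floor appears in the proofs. Put $\beta=0$ for minimal error rounding and $\beta=\frac12$ for floor. In both cases,
\begin{equation}\label{eq:offset}
[k+\beta+\xi]=k\qquad\text{for all $k\in\Z$ and $\abs{\xi}<\tfrac12$.}
\end{equation}

An orbit lies in $\Z^2$, so it is eventually periodic exactly when it is bounded. The next example shows that rounding alone can drive an orbit to infinity.

\begin{example}[An escaping quarter-turn]
The matrix $M=\left(\begin{smallmatrix}2&25\\-1/5&-2\end{smallmatrix}\right)$ satisfies $M^2=-I$. Under minimal error rounding no tie can occur, and
\[
(1,0)\mapsto(2,0)\mapsto(4,0)\mapsto(8,-1)\mapsto(-9,0).
\]
The lattice $5\Z\times\Z$ is invariant under $M$, and $[M(z+v)]=[Mz]+Mv$ for $v$ in this lattice. Hence the orbit is at $(1-10k,0)$ after $4k$ steps.
\end{example}

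\section{Computing with rounding errors}\label{sec:general}

This section contains the part of the reduction that does not depend on the rounding function. We introduce a small language, encode its runs as sets of times, and then turn these sets into orbits. Fix integers $p\ge2$ and $D\ge2$. The matrices will satisfy $M^p=-I$, and $D$ will be the denominator of their top left entry.

\subsection{A simple language}

A \emph{position} is a function $w\colon\Z\to\Z$ with $w(n+p)=-w(n)$. It amounts to $p$ integer registers $w(0),\dots,w(p-1)$. Let $\lambda$ be the position with $\lambda(0)=1$ and $\lambda(1)=\dots=\lambda(p-1)=0$, and put $\lambda_t(n)=\lambda(n-t)$. Then $\lambda_t$ depends only on $t$ modulo $2p$, and $\lambda_{t+p}=-\lambda_t$. Adding some $\lambda_t$ to a position is called a \emph{step}; it raises or lowers one register by one.

A \emph{program} is a finite list of instructions of three kinds, where $\varphi\in\Z/2p\Z$:
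\begin{itemize}
\item \texttt{step} $\varphi$ adds $\lambda_\varphi$ to the position and jumps to a specified instruction;
\item \texttt{test} $\varphi$ jumps to one of two specified instructions, according to whether the position belongs to a set $T_\varphi$;
\item \texttt{halt} stops the run.
\end{itemize}
The sets $T_\varphi$ will be determined by the rounding function.

We shall use such programs to simulate two-counter machines, whose instructions increment a counter, decrement a non-zero counter, or test a counter for zero. By Minsky's theorem~\cite{Minsky}, there is a two-counter machine $\mathcal U$ for which it is undecidable, given $\gamma\ge0$, whether $\mathcal U$ halts from the counter values $(\gamma,0)$. We may assume that $\mathcal U$ empties both counters before halting. We may also assume that its counters are unbounded on every infinite run from such values: add a register that counts the steps, before encoding all registers in two counters.

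\subsection{Encoding runs as pulses}

\paragraph{States.}
Given a program, we build a directed graph whose vertices, called \emph{states}, carry a \emph{phase} in $\Z/2p\Z$. Each instruction becomes a block of states, with the following phases:
\[
\begin{array}{ll}
\texttt{step }\varphi: & \varphi\to0\to p\\[2pt]
\texttt{halt}: & 0\to p\\[2pt]
\texttt{test }\varphi: & 0\to p\to
\begin{cases}
\varphi\to\varphi+p\to0\to p&\text{(yes)}\\
0\to p\to0\to p&\text{(no)}.
\end{cases}
\end{array}
\]
The last state of a step block, and of each branch of a test block, has an edge to the first state of the instruction that follows. The first state of a yes-branch, and the edge into it, are called \emph{conditional}.

The \emph{colour} of a state is its distance from the start of its block, modulo $3$. Every edge raises the colour by one modulo $3$, so there are no loops or antiparallel edges. States of colour $0$ or $2$ have exactly one successor, and conditional states have colour $2$. All predecessors of a state have the same phase. For the first state of a block we take this phase to be $p$, even if there is no predecessor.

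\paragraph{Gaps and weights.}
Number the states $1,\dots,N$ by increasing colour, with the conditional states first among those of colour $2$. Put
\[
W=4p(2N^3+N+1),\qquad G=8DW,\qquad m=3G.
\]
The \emph{gap} of a state $s$ is
\[
g(s)=G+4p(s+2Ns^2)+r(s),
\]
where $r(s)\in\{0,\dots,2p-1\}$ is congruent to the phase of $s$ minus the phase of its predecessors. Then $G<g(1)<\dots<g(N)\le G+W$. A sum $g(s)+g(u)$ determines $s+u+2N(s^2+u^2)$, hence $s+u$ and $s^2+u^2$, and hence the unordered pair $\{s,u\}$. We can therefore define integer \emph{weights} $\omega(j)$, for $j\ge1$, as follows:
\begin{itemize}
\item $\omega(j)=-4$ for $1\le j\le W$;
\item $\omega(g(s))=3$ if $s$ has colour $0$, and $\omega(g(s))=5$ otherwise;
\item for each edge $u\to s$, the weight $\omega(g(u)+g(s))$ is $8-\omega(g(s))$ if the edge is conditional, and $9-\omega(g(s))$ otherwise;
\item all other weights are $0$.
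\end{itemize}
The three groups of weights lie in the disjoint ranges $[1,W]$, $(G,G+W]$ and $(2G,2G+2W]$. Those in the last range are between $0$ and $6$.

A \emph{pulse set} is a set $P\subseteq\Z$ that is bounded below and whose elements, the \emph{pulses}, are at least $G$ apart. At time $n$, a pulse $t<n$ has \emph{age} $n-t$. The \emph{excitation} at time $n$ is
\[
S(n)=\sum_{t\in P,\ t<n}\omega(n-t).
\]
The weights are chosen so that the excitation announces the next state.

\begin{lemma}\label{lem:excitation}
Let $P$ be a finite pulse set whose last two pulses are $t-g(s)$ and $t$. Let $j_0$ be the gap of the unconditional successor of $s$, or $j_0=\infty$ if $s$ has no successor.
\begin{enumerate}
\item If $j_0$ is finite, then $S(t+j_0)=9$.
\item If $s$ has a conditional successor $u$, then $g(u)<j_0$ and $S(t+g(u))=8$.
\item For all other $j$ with $1\le j<j_0$ we have $-4\le S(t+j)\le7$.
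\end{enumerate}
\end{lemma}

\begin{proof}
At time $t+j$ the last two pulses have ages $j$ and $j+g(s)$, and the one before them has age more than $j+2G$. No earlier pulse contributes.

If $j\le W$, these three pulses contribute $-4$, a number in $[0,5]$, and a number in $[0,6]$. If $W<j\le G$, the last pulse contributes nothing. The second last contributes only if $j>G-W$, and the third last only if $j<2W$. So $0\le S(t+j)\le6$ in this range.

Now let $j>G$, so that $S(t+j)=\omega(j)+\omega(j+g(s))$. If $j$ is not a gap, then $\omega(j)\ne0$ forces $j>2G$, which makes the second term vanish. Again the sum lies in $[0,6]$. If $j=g(u)$, the second term is non-zero only when $u$ and $s$ are adjacent. For a successor $u$ the sum is $8$ or $9$, as claimed, and the numbering gives a conditional successor the smaller gap.

It remains to consider a predecessor $u$ of $s$. If $s$ has colour $1$, the sum is $3+4=7$. If $s$ has colour $0$ or $2$, its successor has colour $1$ or $0$, respectively, while $u$ has colour $2$ or $1$. In both cases $j>j_0$.
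\end{proof}

\paragraph{The pulse set of a run.}
A run of the program traces a path $s_0,s_1,\dots$ through the graph, which is finite exactly when the run halts. Choose $t_0$ congruent to the phase of $s_0$, and define $t_{-1},t_1,t_2,\dots$ by $t_i-t_{i-1}=g(s_i)$ for $i\ge0$. Each $t_i$ with $i\ge0$ is then congruent to the phase of $s_i$. Add finitely many pulses before $t_{-1}$, at least $G$ apart, so that the sum of $\lambda_t$ over the pulses $t\le t_{-1}$ is the initial position. From now on, $P$ denotes the resulting pulse set.

Within a block the terms $\lambda_t$ cancel in pairs, except for the first term of a step block. So the sum of $\lambda_t$ over all pulses preceding a block is the position in which that instruction is entered.

Call a pulse \emph{young} if its age is in $[1,m]$, and \emph{old} if its age exceeds $m$. Let $w_n$ be the sum of $\lambda_t$ over the pulses that are old at time $n$. Call $n$ a \emph{test time} if $n=t_i+g(u)$, where $u$ is a conditional successor of $s_i$. We write $T_n$ for $T_{n\bmod 2p}$. The following facts hold for $n>t_0$.

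\begin{enumerate}
\item[(P1)] There are at most three young pulses, and $w_n$ is within four steps of a position visited by the run. Conversely, every visited position equals $w_n$ for at least $G$ consecutive values of $n$.
\item[(P2)] At a test time there are exactly two young pulses, with ages in $(G,2G+2W]$. They are the first two pulses of a block \texttt{test} $\varphi$ with $\varphi\equiv n$, so $w_n$ is the position being tested. Hence $n\in P$ if and only if $w_n\in T_n$.
\item[(P3)] We have $S(n)=8$ at test times, $S(n)=9$ at all other $n\in P$, and $-4\le S(n)\le7$ at the remaining times.
\end{enumerate}
The first two follow from the construction, and the third is Lemma~\ref{lem:excitation}.

\subsection{Realising pulses in the plane}

A pulse will be an upward rounding of the first coordinate, by about one half. We describe the orbit as a superposition of the effects of the individual pulses.

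Let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have determinant $1$ and trace $\tau$, with $b\neq0$. A \emph{response} is a sequence $h_j=(K_j,L_j)\in\Z^2$, for $j\ge0$, such that $h_0=(1,0)$ and $h_{j+p}=-h_j$ for $j\ge m$. Its \emph{defects} are $(A_j,B_j)=Mh_{j-1}-h_j$ for $j\ge1$. In particular,
\begin{equation}\label{eq:A}
A_j=aK_{j-1}+bL_{j-1}-K_j.
\end{equation}
Use \eqref{eq:A} to eliminate $L_{j-1}$ and $L_j$ from $B_j=cK_{j-1}+dL_{j-1}-L_j$. Since $bc=ad-1$, this gives
\begin{equation}\label{eq:B}
bB_j=-(K_{j+1}-\tau K_j+K_{j-1})+dA_j-A_{j+1}.
\end{equation}
Thus it suffices to design the first row of $M$. If $\abs b$ is large compared with all the $K_j$, the defects in the second row are automatically small.

Given a target $y\in\Z^2$, put $\eta=My-y$ and
\[
z^\circ(n)=y+\sum_{t\in P,\ t<n}h_{n-t},\qquad
z(n)=\begin{cases}z^\circ(n)+(1,0)&\text{if }n\in P,\\ z^\circ(n)&\text{otherwise.}\end{cases}
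\]
Write $A(n)$ and $B(n)$ for the sums of $A_{n-t}$ and $B_{n-t}$ over the pulses $t<n$. By linearity,
\begin{equation}\label{eq:super}
Mz(n-1)=z^\circ(n)+\eta+(A(n),B(n)).
\end{equation}

\begin{lemma}\label{lem:simulation}
Suppose that the run, if it halts, does so in position $0$. Suppose also that $\abs{\eta_1-\beta}<\frac1{16}$ and $\abs{\eta_2-\beta}<\frac12$, and that the following hold for all $n>t_0$:
\begin{enumerate}
\item[(i)] $\abs{\eta_1+A(n)-\beta-S(n)/16}<\frac1{16}$;
\item[(ii)] $\abs{\eta_2+B(n)-\beta}<\frac12$;
\item[(iii)] if $n$ is a test time, the first coordinate of $[Mz(n-1)]$ is $z^\circ_1(n)+1$ exactly when $w_n\in T_n$.
\end{enumerate}
Then $z(t_0),z(t_0+1),\dots$ is an orbit of $M$. It contains $y$ if and only if the run halts, and in that case it is eventually constant.
\end{lemma}

\begin{proof}
By \eqref{eq:offset}, \eqref{eq:super} and (ii), the second coordinate of $Mz(n-1)$ is rounded to $z_2^\circ(n)$. The first coordinate is $z_1^\circ(n)+\beta+\xi$, where $\abs{\xi-S(n)/16}<\frac1{16}$. Away from test times, (P3) gives $\frac12<\xi<\frac58$ if $n\in P$, and $\abs\xi<\frac12$ otherwise. At a test time the coordinate is rounded to $z_1^\circ(n)$ or $z_1^\circ(n)+1$, and (iii) and (P2) show that the choice is correct. Hence $[Mz(n-1)]=z(n)$.

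If the run halts, then $P$ is finite and $\sum_{t\in P}\lambda_t=0$. So for each $\varphi$ there are as many pulses congruent to $\varphi$ as to $\varphi+p$ modulo $2p$. As $h_{j+p}=-h_j$ for $j\ge m$, we get $z(n)=y$ for all large $n$.

Conversely, suppose that the orbit reaches $y$. It stays there, because $[My]=y$. At any later pulse $n$, equation~\eqref{eq:super} would give $A(n)=1$, whereas (i) gives $A(n)<\frac{11}{16}$. So $P$ is finite and the run halts.
\end{proof}

To satisfy (i) we need integer sequences with $A_j$ close to $\omega(j)/16$. While $L$ is zero, \eqref{eq:A} leaves only the number $a$ at our disposal. The next lemma shows that this one number is enough to prescribe any finite list of defects exactly.

\begin{lemma}\label{lem:base}
Let $\alpha_1,\dots,\alpha_\ell\in\frac1D\Z\cap[-1,1]$, with $D\alpha_1$ coprime to $D$. One can compute in polynomial time an integer $X_0$ with the following property. If $X\equiv X_0\pmod{D^{\ell+1}}$ and $a=X/D\ge4$, then
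\[
K_0=1,\qquad K_j=aK_{j-1}-\alpha_j\quad(1\le j\le\ell)
\]
are integers with $K_j\ge(a-1)K_{j-1}$. Moreover, every common divisor of $D,D\alpha_2,\dots,D\alpha_\ell$ divides $K_1,\dots,K_\ell$.
\end{lemma}

\begin{proof}
We have $D^\ell K_\ell=f(X)$ for the integer polynomial
\[
f(X)=X^\ell-\sum_{j=1}^{\ell}(D\alpha_j)D^{j-1}X^{\ell-j}\equiv X^{\ell-1}(X-D\alpha_1)\pmod D .
\]
Modulo $D$, the number $D\alpha_1$ is a root of $f$ at which $f'$ is a unit. Hensel lifting gives a root $X_0\equiv D\alpha_1\pmod D$ of $f$ modulo $D^{\ell+1}$. For $X\equiv X_0\pmod{D^{\ell+1}}$ it follows that $K_\ell\in D\Z$ and that $X$ is coprime to $D$.

Now descend along $XK_{j-1}=DK_j+D\alpha_j$. If $K_j$ is an integer, then so is $XK_{j-1}$. Since $K_{j-1}\in\Z[1/D]$ and $X$ is coprime to $D$, the number $K_{j-1}$ is an integer. For $j\ge2$ the same equation gives the divisibility claim. The growth bound follows by induction from $\abs{\alpha_j}\le1\le K_{j-1}$.
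\end{proof}

\section{Undecidability in dimension two}

It remains to continue the sequence of Lemma~\ref{lem:base} periodically, in such a way that the rounding at a test time reveals something useful about the position. We do this in two ways.

\subsection{Rational matrices and signed tie rules}\label{sec:rational}

\begin{theorem}\label{thm:rational}
Let $[\cdot]$ be minimal error rounding with ties away from zero, or with ties towards zero. There is a matrix $M\in\Q^{2\times2}$ with $M^2=-I$ for which both of the following are undecidable, given $x\in\Z^2$: whether the orbit of $x$ contains the origin, and whether it is bounded.
\end{theorem}

\begin{proof}
Take $p=2$, $D=512$ and $Y=8D$. For a position $w$ put $\mu_w(n)=w(n)+Yw(n-1)$. Let $T_\varphi$ be the set $\{w:\mu_w(\varphi)\ge0\}$ for ties away from zero, and its complement for ties towards zero.

\medskip\noindent\emph{The program.}
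Represent the counter values $(\gamma_1,\gamma_2)$ by the position
\[
w=\gamma_1(\lambda_0-Y\lambda_1)+\gamma_2(Y\lambda_0+\lambda_1).
\]
An increment or decrement takes $Y+1$ steps. We have $\mu_w(0)=(Y^2+1)\gamma_1$ and $\mu_w(1)=(Y^2+1)\gamma_2$. As the counters are non-negative, $\gamma_1=0$ is equivalent to $\mu_w(2)\ge0$, and $\gamma_2=0$ is equivalent to $\mu_w(3)\ge0$. So any two-counter machine can be simulated. Let $\omega$ and $m$ come from the program that simulates $\mathcal U$.

\medskip\noindent\emph{The matrix.}
Put $\alpha_j=\omega(j)/16$ for $2\le j\le m$, and $\alpha_1=\omega(1)/16+1/D$. Then $D\alpha_1=-127$ is odd, and Lemma~\ref{lem:base} applies with $\ell=m$. As $Y^2+1$ is odd, we can choose $X\ge4D$ with
\[
X\equiv X_0\pmod{D^{m+1}},\qquad X\equiv DY\pmod{Y^2+1}.
\]
This defines $a=X/D$ and $K_0,\dots,K_m$. Set
\[
b=\frac{(Y^2+1)K_m}{D},\qquad M=\begin{pmatrix}a&b\\-(a^2+1)/b&-a\end{pmatrix}.
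\]
Then $M^2=-I$. Let $q_j=\mu_\lambda(j)$, the periodic sequence $1,Y,-1,-Y,\dots$. Since $4$ divides $m$, we have $q_m=1$. Complete the response by setting $L_j=0$ for $j<m$, and
\[
K_j=K_mq_j,\qquad L_j=\frac{Dq_{j+1}-Xq_j}{Y^2+1}\qquad\text{for }j\ge m.
\]
Each $L_j$ is an integer, because $q_{j+1}\equiv Yq_j\pmod{Y^2+1}$.

\medskip\noindent\emph{The simulation.}
We apply Lemma~\ref{lem:simulation} with $y=0$, so that $\eta=0$. By \eqref{eq:A} we have $A_j=\alpha_j$ for $j\le m$, and $A_j=0$ for $j>m$. So $A(n)-S(n)/16$ is $1/D$ immediately after a pulse and $0$ at all other times. This proves (i).

By \eqref{eq:B} with $\tau=0$, we have $B_j=0$ for $j>m$. For $j\le m$, using $K_m\ge(a-1)^m\ge a+1$,
\[
\abs{B_j}\le\frac{(Y+1)K_m+a+1}{b}\le\frac{D(Y+2)}{Y^2+1}<\frac17.
\]
There are at most three young pulses, so $\abs{B(n)}<\frac37$. This proves (ii).

At a test time, the first coordinate of $Mz(n-1)$ is exactly $z_1^\circ(n)+\frac12$. By (P2),
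\[
z_1^\circ(n)=K_m\,\mu_{w_n}(n)+K_i+K_j ,
\]
where $i,j<m$ are the ages of the two young pulses. Here $0<K_i+K_j\le 2K_m/(a-1)<K_m$. Hence $z_1^\circ(n)\ge0$ if and only if $\mu_{w_n}(n)\ge0$, which proves (iii).

\medskip\noindent\emph{Conclusion.}
The matrix does not depend on the input $\gamma$ of $\mathcal U$, and $x=z(t_0)$ is computable from $\gamma$. The orbit of $x$ contains the origin if and only if $\mathcal U$ halts, and it is bounded in that case. If $\mathcal U$ does not halt, its counters are unbounded. Since $z_1(n)-K_m\mu_{w_n}(n)$ is bounded, (P1) shows that the orbit is then unbounded.
\end{proof}

\begin{remark}[Rotations with bounded-effect rounding]
Write $M=QJQ^{-1}$, where $J$ is the standard rotation by $\pi/2$ and $Q$ is rational. The map $z\mapsto Q^{-1}[Qz]$ rounds to a lattice and moves every point by a bounded amount. For this rounding function, reachability under $J$ is undecidable. So the change of basis by which~\cite{Baier} reduces hyperbolic systems to Jordan normal form cannot lead to an algorithm for eigenvalues of modulus one, even in the plane.
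\end{remark}

\subsection{Periodic tie rules, floor and ceiling}

These rounding functions cannot detect a sign. We detect zero instead, using the fact that $\tau\gamma$ is an integer only for $\gamma=0$ when $\tau$ is irrational.

\begin{theorem}\label{thm:algebraic}
Let $[\cdot]$ be floor, ceiling, or minimal error rounding with a periodic tie rule. Let $\theta=k\pi/p$ with $k$ odd and $\cos\theta$ irrational. There are a matrix $M\in\Q(\cos\theta)^{2\times2}$ similar to the rotation by $\theta$, and a target $y\in\Z^2$, for which both of the following are undecidable, given $x\in\Z^2$: whether the orbit of $x$ contains $y$, and whether it is bounded. For minimal error rounding one can take $y=0$.
\end{theorem}

Put $\tau=2\cos\theta$. The hypotheses imply $p\ge4$ and $e^{ip\theta}=-1$. For a position $w$ let
\[
\rho_w(n)=\tau w(n)-w(n-1)-w(n+1),\qquad \|w\|=\max_n\abs{\rho_w(n)}.
\]
The seminorm $\|w\|$ measures how far $w$ is from an exact rotation by $\theta$. One step changes it by at most $2$. The program will have to keep it bounded while the counters grow.

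\begin{lemma}\label{lem:program}
There is an integer $R_0$, depending only on $\theta$, with the following property. Let the tests be of one of the three forms
\[
T_\varphi=\{\rho_w(\varphi)\ge0\},\qquad T_\varphi=\{\rho_w(\varphi)>0\},\qquad T_\varphi=\{\rho_w(\varphi)+\vartheta\ge0\},
\]
where $\vartheta$ is the fractional part of $\tau v$ for some integer $v\ge1$. Then every two-counter machine is simulated by a program that visits only positions with $\|w\|\le R_0$. The counters are held in $w(1)$ and $w(2)$, and two empty counters are represented by $w=0$.
\end{lemma}

\begin{proof}
Call $w$ \emph{reduced} if $0\le\rho_w(n)<1$ for $1\le n\le p-2$. There is exactly one reduced position with $w(1)=\gamma_1$ and $w(2)=\gamma_2$: the condition at $n=1$ determines $w(0)$, and the condition at $n\ge2$ determines $w(n+1)$. We let this position represent $(\gamma_1,\gamma_2)$. For $i=1,2$, the number $\rho_w(i)$ is the fractional part of $\tau\gamma_i$. Hence $\gamma_i=0$ if and only if $\rho_w(i)\le0$.

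Reduced positions have bounded seminorm. Indeed, $w(n)e^{in\theta}$ has period $p$, which gives
\[
\sum_{n=0}^{p-1}\rho_w(n)e^{in\theta}=0.
\]
For reduced $w$ it follows that $\abs{\rho_w(0)-e^{-i\theta}\rho_w(p-1)}<p$. So $\abs{\rho_w(0)}$ and $\abs{\rho_w(p-1)}$ are at most $p/\abs{\sin\theta}$.

Since $\rho_w(\varphi+p)=-\rho_w(\varphi)$, tests of either of the first two forms can check both $\rho_w(\varphi)\ge0$ and $\rho_w(\varphi)\le0$. This provides the zero tests. To change a counter, take one step in $w(1)$ or $w(2)$, and then restore the conditions at $n=1,\dots,p-2$ in this order. The condition at $n$ is restored using the register that it determines: raise that register while $\rho_w(n)\ge0$, then lower it while $\rho_w(n)<0$. This leaves the earlier conditions intact. It takes at most $\|w\|+2$ steps, where $w$ is the position at the start of that repair. There are $p-2$ repairs, so all positions visited have seminorm at most some integer $R_1$ that depends only on $\theta$.

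For tests of the third form, consider the steps that this procedure takes in $v$ increments of the first counter, starting from $0$. Their partial sums have seminorm at most $R_1$, and their total $w'$ has $\rho_{w'}(1)=\vartheta$. Adding $\varphi-1+p$ to all their phases gives a fixed list of steps that changes $\rho_w(\varphi)$ by $-\vartheta$. To check whether $\rho_w(\varphi)\ge0$, execute this list, apply \texttt{test} $\varphi$, and undo the list in reverse order. Thus $R_0=2R_1$ works in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We treat minimal error rounding and floor together until the last stage.

\medskip\noindent\emph{The constants and the program.}
Put $R=R_0+8$, $E=16(R+5)$ and $\varepsilon=1/E$.
\begin{itemize}
\item For minimal error rounding with a tie rule $\sigma$ of period $\Pi$, put $D=4\Pi E$. Use tests of the first form if $\sigma(0)=1$, and of the second form otherwise.
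\item For floor, choose an integer $v$ with $(2-\tau)v\ge3R+17$, and put $D=4vE$. Use tests of the third form, with $\vartheta=\tau v-\lfloor\tau v\rfloor$.
\end{itemize}
Let $\omega$ and $m$ come from the program of Lemma~\ref{lem:program} that simulates $\mathcal U$. By (P1), $\|w_n\|\le R$ for all $n>t_0$.

\medskip\noindent\emph{The matrix.}
Put
\[
\alpha_j=\begin{cases}\omega(j)/16+\delta_j&\text{for }1\le j\le m-p,\\ \varepsilon\rho_\lambda(j)&\text{for }m-p<j<m.\end{cases}
\]
As $2p$ divides $m$, the values in the second line are $\varepsilon,0,\dots,0,-\varepsilon$. The corrections are $\delta_1=1/D$ and $\delta_j=0$ for $j\ge G$. For minimal error rounding, the remaining $\delta_j$ are also zero. For floor, choose $\delta_2,\dots,\delta_{G-1}\in\{0,\pm1/D\}$ so that
\begin{equation}\label{eq:sum}
\sum_{j=1}^{m-1}\alpha_j=1+\frac1{4v}-\frac{\varepsilon\lfloor\tau v\rfloor}{2v}.
\end{equation}
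This is possible because the right side lies in $\frac1D\Z\cap[-2,2]$, while $\sum_j\abs{\omega(j)}/16\le\frac32W$ and $G=8DW$.

The integer $D\alpha_1=1-D/4$ is coprime to $D$, since every prime factor of $D$ divides $D/4$. Apply Lemma~\ref{lem:base} with $\ell=m-1$, taking $a$ sufficiently large in terms of the constants above. Write $\kappa=K_{m-1}$, and note that $\kappa\ge a+3$. Complete the response by setting
\[
K_{j+p}=-K_j\ \text{ and }\ L_j=\lambda(j+1)\quad\text{for }j\ge m-p,\qquad L_j=0\quad\text{for }j<m-p .
\]
The first non-zero $L_j$ is $L_{m-1}=1$. Define $M$ by
\[
b=-a\kappa-K_{m-p}+\varepsilon\tau,\qquad d=\tau-a,\qquad c=(ad-1)/b .
\]
It has trace $2\cos\theta$ and determinant $1$, so it is similar to the rotation by $\theta$. Also $\abs b\ge a\kappa$.

\medskip\noindent\emph{The defects.}
By \eqref{eq:A} we have $A_j=\alpha_j$ for $j<m$, and $A_m=\varepsilon\tau=\varepsilon\rho_\lambda(m)$. Moreover $A_{j+p}=-A_j$ for $j>m-p$. Hence $A_j=\varepsilon\rho_\lambda(j)$ for all $j>m-p$. Summing over the pulses gives
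\begin{equation}\label{eq:An}
A(n)=S(n)/16+\varepsilon\rho_{w_n}(n)+\nu(n),\qquad\abs{\nu(n)}\le1/D+2\varepsilon<3\varepsilon .
\end{equation}
Here $\nu(n)$ comes from at most one pulse of age below $G$ and at most one of age in $(m-p,m]$. By (P2) it vanishes at test times.

For all $j$ we have $\abs{K_j}\le\kappa$ and $\abs{A_j}\le1$, and $\abs d\le a+2$. So \eqref{eq:B} gives $\abs{B_j}\le5/a$. For $j\ge m-p$ we can write $K_j=\sum_{i=m-p}^{m-1}K_i\lambda(j-i)$. For $j>m$, equation~\eqref{eq:B} therefore becomes
\[
bB_j=\sum_{i=m-p}^{m-1}K_i\,\rho_\lambda(j-i)+d\varepsilon\rho_\lambda(j)-\varepsilon\rho_\lambda(j+1).
\]
Summing over the old pulses turns each $\rho_\lambda$ into a value of $\rho_{w_n}$. Since $\sum_{i<m} K_i\le2\kappa$, the old pulses contribute at most $R(2\kappa+a+3)/(a\kappa)\le3R/a$ to $\abs{B(n)}$. Adding the young ones gives
\begin{equation}\label{eq:Bn}
\abs{B(n)}\le(3R+15)/a .
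\end{equation}

\medskip\noindent\emph{Case 1 (minimal error rounding).}
Take $y=0$. Conditions (i) and (ii) of Lemma~\ref{lem:simulation} follow from \eqref{eq:An} and \eqref{eq:Bn}. At a test time, the first coordinate of $Mz(n-1)$ is
\[
z_1^\circ(n)+\tfrac12+\varepsilon\rho_{w_n}(n).
\]
If $\rho_{w_n}(n)\neq0$, its sign decides the rounding. Otherwise there is a tie. For $j\ge2$ we have $\alpha_j\in\frac1E\Z$, so $\Pi$ divides $D\alpha_j$. By Lemma~\ref{lem:base}, $\Pi$ divides every $K_j$ with $j\ge1$, and hence divides $z_1^\circ(n)$. The tie is therefore rounded up exactly when $\sigma(0)=1$. This proves (iii).

\medskip\noindent\emph{Case 2 (floor).}
We need a target whose rounding error is about $\frac12$ in the first coordinate and positive in the second. Put $U=\sum_{j=0}^{m-1}K_j$ and $V=\sum_{j=m-p}^{m-1}K_j$, and take
\[
y=v\cdot(2U-V,\ 1).
\]
Summing $aK_{j-1}-K_j=\alpha_j$ over $0<j<m$, and then over $m-p<j<m$, gives
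\[
(a-1)U-a\kappa+1=\sum_{j=1}^{m-1}\alpha_j,\qquad(a-1)V-a\kappa+K_{m-p}=0 .
\]
Together with \eqref{eq:sum}, these yield
\[
\eta_1=v\bigl((a-1)(2U-V)+b\bigr)=v\Bigl(2\sum_{j=1}^{m-1}\alpha_j-2+\varepsilon\tau\Bigr)=\tfrac12+\varepsilon\vartheta .
\]
So $\abs{\eta_1-\beta}<\frac1{16}$, and (i) follows from \eqref{eq:An}.

Next, multiply $\eta=(M-I)y$ by the adjugate of $M-I$, whose determinant is $2-\tau$. The second row gives
\[
(a-1)\eta_2=(2-\tau)v+c\eta_1 .
\]
As $\abs c\le(a+3)/\kappa\le1$, we obtain $\eta_2\ge(3R+16)/(a-1)$, and $\eta_2<\frac12$ for large $a$. By \eqref{eq:Bn}, both $\eta_2$ and $\eta_2+B(n)$ lie in $(0,1)$. This gives $\abs{\eta_2-\beta}<\frac12$ and (ii). At a test time, the first coordinate of $Mz(n-1)$ is
\[
z_1^\circ(n)+1+\varepsilon\bigl(\rho_{w_n}(n)+\vartheta\bigr),
\]
which proves (iii).

\medskip\noindent\emph{Conclusion.}
In both cases $M$ and $y$ are independent of the input of $\mathcal U$, and $x=z(t_0)$ is computable from that input. By Lemma~\ref{lem:simulation}, the orbit of $x$ contains $y$ if and only if $\mathcal U$ halts, and it is bounded in that case. Otherwise the counters are unbounded. Since $z_2(n)-w_n(n+1)$ is bounded, (P1) shows that the orbit is then unbounded.
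\end{proof}

\begin{remark}[Other angles]
Ties to even satisfies $[-\xi]=-[\xi]$. For this rule, replacing $M$ by $-M$ only changes the sign of every second point of the orbit. So Theorem~\ref{thm:algebraic} then holds for every rational multiple of $\pi$ with irrational cosine.
\end{remark}

\begin{remark}[The need for an irrational entry]\label{rem:irrational}
Let $M$ be rational with $M^q=I$, and let the rounding commute with translation by an integer $\Pi\ge1$. The vectors $v$ with $M^jv\in\Pi\Z^2$ for all $j$ form an $M$-invariant sublattice of finite index, and $[M(z+v)]=[Mz]+Mv$ for such $v$. The $q$-th iterate of the rounded map thus commutes with these translations. Every orbit is therefore a computable finite union of arithmetic progressions, and reachability is decidable.
\end{remark}

\section{Hyperbolic systems in dimension two}

Shrinking the matrix of Section~\ref{sec:rational} very slightly makes it hyperbolic. On a bounded region, the only effect is to resolve every tie towards zero.

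\begin{theorem}\label{thm:pspace}
For minimal error rounding with any polynomial-time tie rule, Rounded P2P is $\PSPACE$-complete for rational $2\times2$ matrices whose eigenvalues have modulus less than one.
\end{theorem}

\begin{proof}
Rounded P2P is in $\PSPACE$ for rational hyperbolic matrices and any polynomial-time rounding function with bounded error~\cite[Section~3]{Baier}.

For hardness, take a deterministic Turing machine and an input on which it uses $\ell$ binary tape cells, with $\ell$ given in unary. Store the tape in one counter, as the product of those of the first $\ell$ primes whose cell holds $1$. Keep the state and head position in the finite control. A cell is read or written by a divisibility test, a multiplication or a division by one of these primes, with the help of the second counter. This gives a two-counter machine of polynomial size that starts from $(0,0)$ and whose counters have polynomially many bits. Let it empty the counters and halt on acceptance, and loop in place on rejection.

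Apply the construction of Theorem~\ref{thm:rational} to this machine, for ties towards zero and with the least admissible $X$. The numbers $N$, $W$, $G$ and $m$ are polynomially bounded. So $M$, the vectors $h_j$ for $j\le m+3$, and $z(t_0)$ are computable in polynomial time. By (P1), we can also compute in polynomial time an integer $Z\ge1$ that bounds the absolute values of the coordinates of all the vectors $Mz(n)$, $n\ge t_0$.

The estimates in that proof show that each such coordinate either lies in $\Z+\frac12$ or is at distance more than $\frac1{20}$ from $\Z+\frac12$. Put $M'=(1-\frac1{20Z})M$. Replacing $M$ by $M'$ moves every non-zero coordinate towards zero, by a positive amount of at most $\frac1{20}$. Hence $M'$ produces the same orbit and never meets a tie. Its eigenvalues have modulus $1-\frac1{20Z}$, and the orbit contains the origin if and only if the Turing machine accepts.
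\end{proof}

\section{Discussion of open problems}\label{sec:open}

Our matrices have very large entries, and this is essential to the method. A unit perturbation of the orbit has to grow for $m$ steps before it becomes periodic, and it cannot grow under an orthogonal matrix. The planar question of~\cite{Baier} is therefore not answered here in the form in which it was asked.

\begin{openproblem}
For $M=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$ and minimal error rounding, is every orbit bounded? Is Rounded P2P decidable?
\end{openproblem}

Theorems~\ref{thm:rational} and~\ref{thm:algebraic} do restrict the shape of a positive answer. It cannot follow from the eigenvalues and the size of the rounding error alone, and must use how the lattice sits relative to the invariant circles.

Two other cases escape our construction. The first is rounding towards zero in the plane. There a change of sign affects the rounding of both coordinates, while we control only the response to the first. The second is floor, or a periodic tie rule, with a rational matrix of infinite order. Remark~\ref{rem:irrational} does not apply to such a matrix, and an eigenvalue such as $(3+4i)/5$ gives no periodic orbits in which to keep the counters.

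\end{document}
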